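\documentclass[aps,prd,twocolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}

\def\d{{\rm d}}
\def\p{\partial}
\def\cH{{\cal H}}
\def\bn{{\bf n}}
\def\bx{{\bf x}}
\def\bk{{\bf k}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\begin{document}

\title{Exact Classicality of Inflationary Fluctuations inside a Light Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inflation leaves a massless field in a pure state of correlated
particle pairs. We determine when a laboratory can tell this state
from classical noise. For any expansion history that starts from the
vacuum and ends in radiation domination, we prove that the state in
the future light cone of an event is exactly the vacuum plus a
classical random wave, provided that the scale factor at that event
is at least twice its value at reheating. The result holds for free
scalar fields and for gravitational waves. It requires no
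decoherence, coarse graining, weak coupling or large occupation
number, and the observation may last forever. No number smaller than
two works for all histories. For instantaneous reheating from
de~Sitter space the threshold lies between $7/6$ and $3/2$, so an
observer who starts early enough does see noise below the vacuum
level. Similar statements hold when the final era is dominated by
matter or vacuum energy.
\end{abstract}
\pacs{98.80.Cq, 98.80.Qc}
\maketitle

\section{Introduction}

In an optics laboratory one shows that squeezed light is quantum
mechanical by finding an observable that is quieter than it is in the
vacuum. Inflation is thought to squeeze the modes of a massless field
far more strongly than any laboratory can \cite{GS,AFJP}. It is
natural to ask whether an observer living after inflation could find
such an observable, even in principle.

Heyl \cite{Heyl} computed the wavefunction numerically in the Fock
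space of the radiation era, for modes that leave the Hubble length
shortly before an instantaneous reheating. The particle number came
out thermal, while the state stayed pure, with phases correlated from
one momentum to the next. That work suggested that quantum
correlations may survive reheating. It left open how they depend on
the expansion history, and what the state looks like when it is
restricted to part of the spacetime.

Work on what a local observer can see has taken two directions. The
first starts from the detector. Allen, Flanagan and Papa \cite{AFP}
showed that the non-stationarity caused by squeezing is undetectable
in experiments much shorter than the age of the universe. Miyauchi
{\em et al.}~\cite{Miy} argued that longer experiments do not help,
because only one member of each pair reaches the detector. They treat
a single detector mode and take the squeezing parameter to be constant
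across each wave packet. Bao {\em et al.}~\cite{Bao} showed that
nonclassical signals of any weakly coupled wave are suppressed by
extra powers of the coupling. The second direction studies localized
modes of the field itself \cite{MV}. In particular, Ribes-Metidieri,
Agullo and Bonga \cite{RAB} found that two modes much larger than the
Hubble length are no more entangled in de~Sitter space than in flat
space.

These results concern particular modes, limits or detectors, and they
leave a real gap. The pair correlation seen by a local observer is
not zero, because a particle cannot be localized sharply. Moreover,
at high momentum the occupation number $N_k$ is small, and the pair
correlation, of order $\sqrt{N_k}$, is much larger than the thermal
noise that is supposed to hide it.

This paper closes the gap with an exact inequality. Once the universe
has doubled in size since reheating, no linear observable in a future
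light cone has less variance than it has in the vacuum. The state in
the cone is then a mixture of coherent states, so it has a positive
Glauber--Sudarshan representation \cite{Glauber}. This criterion has
been applied to cosmological Fourier modes subject to decoherence
\cite{HU}. Here it is met with no decoherence at all. The reason is
that the amplitudes at different momenta are values of one analytic
function, which makes precise the correlation between scales
noted in Ref.~\cite{Heyl}.

\S\ref{sec:modes} establishes this analyticity and defines the
observables. \S\ref{sec:results} derives a lower bound on particle
production and then the main result. \S\ref{sec:sens} shows that the
factor of two is optimal and treats other final eras.
\S\ref{sec:disc} describes the consequences and the limits of the
result.

\section{Modes and Observables after Reheating}
\label{sec:modes}

We consider a free, massless, minimally coupled field $\phi$ in the
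metric $\d s^2=a^2(\tau)(\d\tau^2-\d\bx^2)$, with $\hbar=c=1$. The
modes of $u=a\phi$ obey
\begin{equation}
\psi''=(\kappa^2+V)\psi ,\qquad V=\frac{a''}{a},\qquad \kappa=-ik .
\label{eq:mode}
\end{equation}
Reheating is complete at $\tau=0$, and radiation dominates afterwards:
\begin{equation}
a=a_R\left(1+\frac{\tau}{L}\right)\quad(\tau\ge0),\qquad
L=\frac{1}{a_RH_R}.
\end{equation}
Thus $L$ is the comoving Hubble length at reheating, and the scale
factor has doubled at $\tau=L$.

We call a history {\em admissible} if $a>0$, $a'$ is locally
absolutely continuous, $\cH=a'/a$ is bounded for $\tau\le0$, and
\begin{equation}
\int_{-\infty}^0|V|\,\d\tau<\infty .
\end{equation}
De~Sitter and power-law inflation have $V\propto\tau^{-2}$ in the
distant past. They may therefore be followed by any finite stage of
reheating, including an oscillating inflaton or kination. We impose
no energy condition.

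\subsection{The Wavefunction}

Let $\psi$ be the solution that behaves as $e^{\kappa\tau}$ when
$\tau\to-\infty$. The function $y=e^{-\kappa\tau}\psi$ satisfies
\begin{equation}
y(\tau)=1+\int_{-\infty}^{\tau}
\frac{1-e^{-2\kappa(\tau-\tau')}}{2\kappa}\,V(\tau')y(\tau')\,\d\tau' .
\end{equation}
Iteration converges because $V$ is integrable. Hence $\psi$ and
$\psi'$ are analytic for $\re\kappa>0$, continuous up to the imaginary
axis except at $\kappa=0$, and real for real $\kappa$. The field is
\begin{equation}
\hat u=\int\frac{\d^3k}{(2\pi)^{3/2}\sqrt{2k}}
\left[\psi\,e^{i\bk\cdot\bx}\,\hat a_\bk+{\rm h.c.}\right],
\end{equation}
and its state is the initial vacuum, annihilated by every $\hat a_\bk$.

For $\tau\ge0$ write $\psi=\alpha e^{\kappa\tau}+\beta e^{-\kappa\tau}$.
For real $k$ we have $|\alpha|^2-|\beta|^2=1$. Define
\begin{equation}
\rho=-\frac{\beta}{\alpha},\qquad
N_k=|\beta|^2=\frac{|\rho|^2}{1-|\rho|^2}.
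\label{eq:rho}
\end{equation}
In the Fock space of the radiation era, each pair of opposite momenta
is in the squeezed state \cite{GS}
\begin{equation}
\sqrt{1-|\rho|^2}\,\sum_{n=0}^\infty(-\rho^*)^n\,|n,\bk;\,n,-\bk\rangle .
\end{equation}
Up to phase conventions, this is the wavefunction studied in
Ref.~\cite{Heyl}. There de~Sitter space ends abruptly at $\tau=0$.
Matching $\psi=[1+1/(\kappa(L-\tau))]e^{\kappa\tau}$ at that time gives
\begin{equation}
\alpha=\frac{1+2\kappa L+2\kappa^2L^2}{2\kappa^2L^2},\qquad
\beta=-\frac{1}{2\kappa^2L^2},
\label{eq:sudden}
\end{equation}
so that $N_k=1/(4k^4L^4)$.

\subsection{Analyticity in the Momentum}

Put $p=\psi'-\cH\psi$. Equation~(\ref{eq:mode}) gives
$p'+\cH p=\kappa^2\psi$, and therefore
$(p\psi^*)'=|p|^2+\kappa^2|\psi|^2$. For $\re\kappa>0$ both $p$ and
$\psi$ decay exponentially in the past, so
\begin{gather}
p(0)\psi^*(0)=X+\kappa^2Y,\label{eq:energy}\\
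X=\int_{-\infty}^0|p|^2\d\tau,\qquad
Y=\int_{-\infty}^0|\psi|^2\d\tau .\nonumber
\end{gather}
Since $X/\kappa+\kappa Y$ has positive real part, neither $p(0)$ nor
$\psi(0)$ vanishes. We obtain
\begin{equation}
\mu\equiv\frac{\psi'(0)}{\kappa\psi(0)}
=\frac{1}{\kappa L}+\frac{X/\kappa+\kappa Y}{|\psi(0)|^2}.
\label{eq:mu}
\end{equation}
Thus $\re\mu>0$, and $\mu\ge1/(\kappa L)$ for real $\kappa$. Because
$\rho=(\mu-1)/(\mu+1)$, we have established the following property.

\medskip\noindent
(P) The function $\rho$ is analytic, with $|\rho|<1$, for
$\re\kappa>0$. For $\kappa>0$ it is real and
\begin{equation}
\rho(\kappa)\ge\frac{1-\kappa L}{1+\kappa L}.
\label{eq:P}
\end{equation}

\noindent
This is all that we will use about the earlier history.

\subsection{Observables in a Light Cone}
\label{sec:obs}

An experiment that starts at the event $(T,{\bf 0})$ is confined to
the cone
\begin{equation}
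{\cal C}_T=\{(\tau,\bx):\ \tau-T>|\bx|\},\qquad T\ge0,
\end{equation}
however long it lasts and however widely its detectors are deployed.
Its observables are built from $\hat u(f)=\int\d^4x\,f\hat u$, where
$f$ is real, smooth and compactly supported in ${\cal C}_T$. We
compare the variance with its value in the vacuum of the radiation era,
\begin{equation}
\Delta(f)=\langle\hat u(f)^2\rangle-\langle\hat u(f)^2\rangle_0 .
\end{equation}
The first term may diverge in the infrared. The functions $f$ for
which it is finite form a vector space, on which the state is defined.

We call the state {\em classical} in ${\cal C}_T$ if $\Delta(f)\ge0$
for all $f$ supported there. In that case $\Delta$ is the covariance
of a centred Gaussian random field $\xi$. This field solves the wave
equation, since $\Delta(\Box f)=0$. Both quantum states are Gaussian, so
\begin{equation}
\big\langle e^{i\hat u(f)}\big\rangle
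=\mathbb{E}_\xi\,\big\langle e^{i[\hat u(f)+\xi(f)]}\big\rangle_0 .
\label{eq:mix}
\end{equation}
The state in the cone is then the vacuum displaced by a classical
random wave. Conversely, a random displacement cannot lower a
variance, so one $f$ with $\Delta(f)<0$ excludes such a description.

For a unit vector $\bn$ define
\begin{equation}
F(\kappa,\bn)=\int\d^4x\,f(\tau,\bx)\,e^{-\kappa(\tau-\bn\cdot\bx)},
\label{eq:F}
\end{equation}
and let $F_s$, with $s=\pm1$, be its even and odd parts under
$\bn\to-\bn$. The coefficient of $\hat a_{k\bn}$ in $\hat u(f)$
contains the factor $\alpha F^*(\bn)+\beta F(-\bn)$. Terms that mix
the two parities vanish in the angular integral, which leaves
\begin{equation}
\langle\hat u(f)^2\rangle=\sum_s\int\frac{\d\Omega}{16\pi^3}
\int_0^\infty k\,\d k\,|\alpha F_s^*+s\beta F_s|^2 .
\end{equation}
Using $\alpha^*\beta=-(1+N_k)\rho$, we find
$\Delta=\sum_s\int\d\Omega\,D_s/(8\pi^3)$, where
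\begin{align}
D_s=\int_0^\infty k\,\d k\,\Big\{&N_k\big[|F_s|^2-s\re(\rho F_s^2)\big]
\nonumber\\
&-s\re(\rho F_s^2)\Big\}.
\label{eq:D}
\end{align}
The first line is nonnegative, and the second is absolutely
integrable. The question is whether the second can win.

The support of $f$ is compact, so it lies in ${\cal C}_{T'}$ for some
$T'>T$. Integration by parts in $\tau$ gives a second property.

\medskip\noindent
(F) For each $\bn$, the functions $F_s$ are entire in $\kappa$ and
real for real $\kappa$. For every $j$ there is a constant $c_j$ with
\begin{equation}
|F_s|\le c_j\,e^{-T'\re\kappa}(1+|\kappa|)^{-j}\qquad(\re\kappa\ge0).
\end{equation}
In addition, $F_-=O(\kappa)$ as $\kappa\to0$.
\medskip

Gravitational waves require only a change of notation. In the
transverse traceless gauge each polarization obeys
Eq.~(\ref{eq:mode}). Choose real polarization tensors with
$e^\lambda_{ij}(-\bn)=e^\lambda_{ij}(\bn)$, replace $f$ in
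Eq.~(\ref{eq:F}) by $e^\lambda_{ij}(\bn)f^{ij}$, and sum over
$\lambda$. Equation~(\ref{eq:D}) and property (F) are unchanged. This
covers the local gauge-invariant observables, such as the linearized
Weyl tensor.

Finally, let $Q$ be the quadrant $-\pi/2<\arg\kappa\le0$. If $\Phi$ is
analytic, bounded and rapidly decreasing in $Q$, then
\begin{equation}
\int_0^\infty k\,\Phi(-ik)\,\d k=-\int_0^\infty\kappa\,\Phi(\kappa)\,\d\kappa .
\label{eq:rot}
\end{equation}
To see this, rotate the contour to a ray inside $Q$ and let the ray
approach the boundary. Boundary values exist almost everywhere
\cite{Garnett}, and dominated convergence applies. Below, ``on the
boundary'' means at $\kappa=-ik$ for almost every $k>0$.

\section{Results}
\label{sec:results}

\subsection{A Lower Bound on the Number of Particles}

Let $g(k)=-\ln|\rho(-ik)|=\frac12\ln(1+1/N_k)$ and
\begin{equation}
M(\kappa)=\exp\left[-\frac{2\kappa}{\pi}
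\int_0^\infty\frac{g(q)\,\d q}{q^2+\kappa^2}\right].
\end{equation}
This is the outer factor of $\rho$. We use a standard fact about a
bounded analytic function that is not identically zero
(Ref.~\cite{Garnett}, Chap.~II): the integral converges,
$|M|=|\rho|$ on the boundary, and
\begin{equation}
|\rho|\le|M|\le1\qquad(\re\kappa>0).
\label{eq:outer}
\end{equation}
As $\kappa\to0^+$, monotone convergence gives
\begin{equation}
-\frac{\ln M}{2\kappa}\to
\ell\equiv\frac1\pi\int_0^\infty\frac{g(q)}{q^2}\,\d q .
\end{equation}
Equations~(\ref{eq:P}) and~(\ref{eq:outer}) then imply $\ell\le L$,
that is,
\begin{equation}
\int_0^\infty\frac{\d k}{k^2}\,\ln\left(1+\frac1{N_k}\right)
\le\frac{2\pi}{a_RH_R}.
\label{eq:sum}
\end{equation}
No admissible history can keep $N_k$ very small over a wide band. The
spectrum $N_k=1/(4k^4L^4)$ gives equality, because
$\int_0^\infty y^{-2}\ln(1+y^4)\,\d y=\sqrt2\,\pi$.

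Equation~(\ref{eq:sum}) is the Bode--Fano bound of circuit theory
\cite{BF} in a cosmological setting. Different sum rules, for moments
of $\ln(1+N_k)$, have recently been used to bound graviton production
in a bounce \cite{AS}.

We also need the refinement for a real zero. If $\rho(\kappa_1)=0$
with $\kappa_1>0$, then $\rho\,(\kappa_1+\kappa)/(\kappa_1-\kappa)$ is
bounded and analytic, with the same modulus on the boundary. It
therefore also obeys Eq.~(\ref{eq:outer}), and the same limit yields
\begin{equation}
\ell+\frac1{\kappa_1}\le L .
\label{eq:zero}
\end{equation}

\subsection{Correlations inside the Cone}
\label{sec:main}

We can now prove the main result.

\medskip\noindent
{\em For every admissible history, the state is classical in
${\cal C}_T$ whenever $T\ge L$, that is, whenever $a(T)\ge2a_R$.}
\medskip

We show that (P) and (F) imply $D_s\ge0$ for each direction and each
parity. Choose units with $L=1$, and write $T$ for the $T'$ of
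property (F), so that $\epsilon=T-1>0$. We drop the subscripts on
$F_s$ and $N_k$.

The method is to add an analytic function to the integrand, an idea
that goes back to Helson and Szeg\H{o} \cite{HS}. Suppose that
$\delta(\kappa)$ is real for $\kappa>0$, that $\delta F^2$ satisfies
the conditions for Eq.~(\ref{eq:rot}), and that on the boundary
\begin{equation}
|\delta-sN\rho|\le N .
\label{eq:disc}
\end{equation}
Then $N[|F|^2-s\re(\rho F^2)]\ge-\re(\delta F^2)$, and
Eqs.~(\ref{eq:D}) and~(\ref{eq:rot}) give
\begin{equation}
D_s\ge\int_0^\infty\kappa\,(\delta+s\rho)\,F^2\,\d\kappa .
\label{eq:lower}
\end{equation}
Since $F$ is real here, it is enough to find such a $\delta$ with
$\delta+s\rho\ge0$ for $\kappa>0$.

We build $\delta$ from the function
\begin{align}
h&=2\kappa T+\ln M-\frac{\epsilon\kappa}{1+\kappa}\label{eq:h1}\\
&=c\kappa+\frac2\pi\int_0^\infty\frac{g(q)}{q^2}\,
\frac{\kappa^3\,\d q}{q^2+\kappa^2}+\frac{\epsilon\kappa^2}{1+\kappa},
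\label{eq:h2}
\end{align}
where $c=2(1-\ell)+\epsilon$. The sum rule makes $c$ positive. The
function $h$ has three properties.

(i) By Eq.~(\ref{eq:h1}), $|e^h|\le e^{2T\re\kappa}$ in $Q$, and
$|e^h|\le|\rho|<1$ on the boundary.

(ii) For $\kappa>0$, Eq.~(\ref{eq:h2}) gives $h\ge c\kappa>0$. If
$\rho(\kappa)<0$, then by Eq.~(\ref{eq:P}) there is a zero
$\kappa_1\in(0,\kappa)$. Equation~(\ref{eq:zero}) then gives
$c>2/\kappa_1$, so $h>2$ wherever $\rho<0$.

(iii) In $Q$ we have $|h|\ge c'|\kappa|^2/(1+|\kappa|)^2$ for some
$c'>0$. To see this, divide Eq.~(\ref{eq:h2}) by $\kappa$. For
$\arg\kappa\ge-\pi/4$ all three terms have nonnegative real part, so
$|h/\kappa|\ge c$. For $\arg\kappa\le-\pi/4$ all three have
nonpositive imaginary part, so
$|h/\kappa|\ge\epsilon|\im\kappa|/|1+\kappa|^2$, with
$|\im\kappa|\ge|\kappa|/\sqrt2$.

Now define
\begin{equation}
\delta_1=\tfrac12Me^h,\qquad
\delta_2=\rho\sigma,\qquad \sigma=\frac{e^h}{2h}.
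\end{equation}
By (i) and (F), the product $\delta_1F^2$ is bounded and rapidly
decreasing in $Q$. In the odd sector $F=O(\kappa)$, so by (iii) the
same is true of $\delta_2F^2$.

The function $\delta_1$ satisfies Eq.~(\ref{eq:disc}) for either sign
of $s$, because on the boundary
\begin{equation}
|\delta_1|\le\frac{|\rho|^2}{2}\le\frac{|\rho|^2}{1+|\rho|}=N(1-|\rho|).
\end{equation}

The function $\delta_2$ satisfies Eq.~(\ref{eq:disc}) for $s=-1$. This
rests on the elementary inequality
\begin{equation}
|2h-e^h|\ge1\qquad(\re h\le0).
\label{eq:elem}
\end{equation}
To prove it, write $e^h=1+hE$, where $E=\int_0^1e^{th}\d t$ has
$|E|\le1$. Then $\re(h^*e^h)\le\re h+|h|^2$, and so
\begin{equation}
|2h-e^h|^2\ge e^{2\re h}-4\re h\ge1-2\re h\ge1 .
\end{equation}
Since $|\rho|^2=N/(1+N)$, the required condition
$|\rho|\,|\sigma+N|\le N$ is equivalent to
$|\sigma|^2/N+2\re\sigma\le1$. By (i) we have $1/N\le|e^{-h}|^2-1$,
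and Eq.~(\ref{eq:elem}) gives
\begin{align}
\frac{|\sigma|^2}{N}+2\re\sigma
&\le\frac1{4|h|^2}+1-|1-\sigma|^2\nonumber\\
&=1+\frac{1-|2h-e^h|^2}{4|h|^2}\le1 .
\end{align}

It remains to check the sign on the positive real axis, where
$|\rho|\le M$. For $s=+1$ take $\delta=\delta_1$, so that
\begin{equation}
\delta+\rho=\tfrac12Me^h+\rho .
\end{equation}
This is positive if $\rho\ge0$. If $\rho<0$, then $e^h>2$ by (ii), and
it is again positive.

For $s=-1$ take $\delta=(\delta_1+\delta_2)/2$. This satisfies
Eq.~(\ref{eq:disc}) because the condition is convex. We have
\begin{equation}
\delta-\rho=\frac{Me^h}{4}+\rho\left(\frac{e^h}{4h}-1\right).
\end{equation}
If $\rho\ge0$, use $M\ge\rho$ and $e^h\ge1+h$ to get
\begin{equation}
\delta-\rho\ge\rho\left[\frac{(1+h)^2}{4h}-1\right]\ge0 .
\end{equation}
If $\rho<0$, then $h>2$ and
$\delta-\rho\ge\frac14e^h(M-|\rho|/h)\ge0$.

Equation~(\ref{eq:lower}) now gives $D_s\ge0$ in both sectors. Hence
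$\Delta(f)\ge0$, which completes the proof.

\section{Dependence on the Expansion History}
\label{sec:sens}

The cones ${\cal C}_T$ are nested, so each history has a threshold
$T_c\le L$ beyond which the state is classical. We first show that
some delay after reheating is really needed. The examples use the
scalar field.

\subsection{Instantaneous Reheating}
\label{sec:sudden}

For the model of Ref.~\cite{Heyl}, given by Eq.~(\ref{eq:sudden}),
\begin{equation}
L/6\le T_c\le L/2 .
\label{eq:Tc}
\end{equation}
To derive this, set $L=1$ and
$W(\kappa)=(1-2\kappa+2\kappa^2)e^{-2\kappa T}$. For real $k$ we have
$\alpha^*\beta\,e^{-2\kappa T}=-W/(4k^4)$.

We start with the upper bound. Here $\rho>0$ for $\kappa>0$, so
$\delta=0$ in Eq.~(\ref{eq:lower}) gives $D_+\ge0$. In the odd sector
write $F=\kappa e^{-\kappa T}G$. Using $|G|^2\ge\re G^2$ and rotating
the contour,
\begin{align}
4D_-&=\int_0^\infty\frac{\d k}{k}\left[|G|^2-\re(WG^2)\right]\nonumber\\
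&\ge\int_0^\infty\frac{\d\kappa}{\kappa}\,(1-W)\,G^2 .
\end{align}
There is no pole at the origin, since $W(0)=1$. For $T\ge1/2$ we have
$W\le1$, because the Taylor series of $e^\kappa$ gives
\begin{equation}
e^\kappa-(1-2\kappa+2\kappa^2)\ge
\frac{\kappa}{24}(\kappa^3+4\kappa^2-36\kappa+72).
\end{equation}
The cubic is positive for $\kappa\ge0$, as one sees from
$\kappa^3\ge12\kappa-16$.

For the lower bound take $f=\p_z\p_\tau[b(\tau-T)\delta^3(\bx)]$, with
$b$ supported at positive times. Now let $G$ denote the Laplace
transform of $b$. Then $F=-n_z\kappa^2e^{-\kappa T}G$ is odd, and
\begin{equation}
\frac{4D_-}{n_z^2}=\int_0^\infty k|G|^2\d k
-\int_0^\infty\kappa WG^2\d\kappa .
\label{eq:trial}
\end{equation}
Choose $T=1/6$ and $b(t)=te^{-3t}$, so that $G=(3+\kappa)^{-2}$. The
first integral is $1/18$. For the second, put $\kappa=3y$ and
$J_j=\int_0^\infty e^{-y}(1+y)^{-j}\d y$. These obey
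$J_{j+1}=(1-J_j)/j$, and $J_1=0.59634\ldots$ is the Gompertz constant.
The second integral is
\begin{equation}
\frac{18J_1-60J_2+67J_3-25J_4}{9}=\frac{347J_1-205}{27}>0.07 .
\end{equation}
This exceeds $1/18$, so $D_-<0$.

The trial function can be made smooth. Equation~(\ref{eq:rot}) gives
$\int\kappa G^2\d\kappa\le\int k|G|^2\d k$, and $W$ is bounded for
$\kappa>0$. Equation~(\ref{eq:trial}) is therefore continuous in the
Sobolev norm $H^1$ of $b$. Since $b(0)=0$, we may approximate $b$ in
this norm by a smooth function with compact support in $t>0$. We then
replace $\delta^3(\bx)$ by a narrow spherical bump, which preserves
the strict inequality by dominated convergence. Thus an observer who
starts at $a=7a_R/6$ can measure noise below the vacuum level.

\subsection{The Factor of Two Is Optimal}
\label{sec:sharp}

We next show that for every $\theta<1$ there is an admissible history
with $T_c\ge\theta L$. The idea is to use up the allowance in
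Eq.~(\ref{eq:sum}) at momenta far above $1/L$. In a suitable unit of
length, take
\begin{equation}
\rho=(1+\kappa)^{-m},\qquad m\ge4 .
\label{eq:binom}
\end{equation}

To see that this comes from a history, we use a special case of the
characterization of scattering data \cite{Mar,DT}. Let $r_\pm(k)$ and
$t(k)$ be rational functions without real poles, each of which goes
into its complex conjugate under $k\to-k$. Suppose that
$|t|^2+|r_\pm|^2=1$ and $r_-=-r_+^*t/t^*$ for real $k$, that
$r_\pm(0)=-1$, and that $r_\pm=O(k^{-2})$ and $t\to1$ at infinity.
Suppose also that $t$ has no poles or zeros for $\im k\ge0$, apart
from a simple zero at $k=0$. Then these are the reflection and
transmission coefficients of a real potential with
$\int(1+|\tau|)|V|\d\tau<\infty$ and no bound states.

The conditions hold for $r_+=-\rho$ and
\begin{equation}
t=\frac1\alpha=\frac{\kappa\prod_{j=1}^{m-1}(\kappa+\lambda_j)}{(1+\kappa)^m},
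\quad \lambda_j^2=1-e^{2\pi ij/m},
\end{equation}
with $\re\lambda_j>0$. Since $r_+$ has no poles for $\im k>0$, the
kernel of the Marchenko equation vanishes at positive arguments, and
so $V=0$ for $\tau>0$. Let $a$ be the solution of $a''=Va$ that tends
to one in the past. It is positive because there are no bound states,
and $a'\to0$ in the past. The history is therefore admissible, with
$1/L=\lim_{\kappa\to0}\kappa\mu=2/m$.

Put $T=\theta L$ and $f=\p_z\p_\tau(1+\p_\tau)^{m-4}\chi$. Here
$\chi\ge0$ is a spherical bump of unit integral inside ${\cal C}_T$.
Then
\begin{equation}
F=-n_z\kappa^2(1+\kappa)^{m-4}\tilde\chi(\kappa),
\end{equation}
where $|\tilde\chi|\le e^{-T\re\kappa}$ for $\re\kappa\ge0$, and
$\tilde\chi\to e^{-\kappa T}$ as the bump shrinks to the apex. We have
$N_k(1+k^2)^m\le(1+k^2)/k^2$. The first line of Eq.~(\ref{eq:D}) is
therefore at most
\begin{equation}
2n_z^2\int_0^\infty\frac{k^3\,\d k}{(1+k^2)^3}=\frac{n_z^2}{2}.
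\end{equation}
By Eq.~(\ref{eq:rot}), as the bump shrinks the second line tends to
\begin{equation}
-n_z^2\int_0^\infty\frac{\kappa^5}{(1+\kappa)^8}
\left[(1+\kappa)e^{-\theta\kappa}\right]^m\d\kappa .
\end{equation}
For $\theta<1$ the bracket exceeds one on an interval, so the integral
grows without bound with $m$. Hence $\Delta(f)<0$ for large $m$ and a
small enough bump.

These histories are static in the distant past, and we do not claim
that they expand monotonically. If only inflationary histories are
allowed, our results place the best constant between $L/6$ and $L$.

\subsection{Matter and Vacuum Domination}
\label{sec:other}

Now let the era that begins at $\tau=0$ be dominated by matter or by
vacuum energy, with the same assumptions as before on $\tau\le0$.
Write $\cH_R=\cH(0)>0$. In both cases $V=2/(\tau+\tau_*)^2$, with
$\tau_*=2/\cH_R$ for matter and $\tau_*=-1/\cH_R$ for vacuum energy.
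The reference vacuum is defined by the modes
\begin{equation}
v(\kappa,\tau)=\left[1-\frac1{\kappa(\tau+\tau_*)}\right]e^{\kappa\tau},
\end{equation}
and we write $\psi=\alpha v(\kappa)+\beta v(-\kappa)$.

The Darboux transformation $\tilde\psi=\psi'+\psi/(\tau+\tau_*)$ gives
$\tilde\psi=\kappa(\alpha e^{\kappa\tau}-\beta e^{-\kappa\tau})$ and
$\tilde\psi'=\kappa^2\psi+\tilde\psi/(\tau+\tau_*)$. With
$\tilde\rho=+\beta/\alpha$ it follows that
\begin{equation}
\tilde\mu\equiv\frac{1+\tilde\rho}{1-\tilde\rho}
=\frac1{\kappa\tau_*}+\frac{\kappa\psi(0)}{\tilde\psi(0)} .
\label{eq:mut}
\end{equation}

For matter the last term is $[\mu+1/(\kappa\tau_*)]^{-1}$. It has
positive real part by Eq.~(\ref{eq:mu}), in which $1/L$ is replaced by
$\cH_R$. Hence $\tilde\rho$ has property (P) with $L=2/\cH_R$.

For vacuum energy $\tilde\psi(0)=p(0)$, and Eq.~(\ref{eq:energy}) gives
\begin{equation}
\tilde\mu=\frac1\kappa\left[\frac{|\kappa|^4Y}{|p(0)|^2}-\cH_R\right]
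+\frac{\kappa X}{|p(0)|^2}.
\end{equation}
Suppose that $C=\int_{-\infty}^0(a/a_R)^2\d\tau<1/(2\cH_R)$. From
$(ap)'=\kappa^2a\psi$ and the Cauchy--Schwarz inequality,
$|p(0)|^2\le|\kappa|^4CY$. Hence $\tilde\rho$ has property (P) with
$L=C/(1-C\cH_R)$. The bound on $C$ places $\tau=L$ before future
infinity.

In Eq.~(\ref{eq:F}) the factor $e^{-\kappa\tau}$ becomes
$v(-\kappa,\tau)$. The odd part of $F$ is regular at $\kappa=0$, and
the even part is
\begin{equation}
F_+=\left(\frac1\kappa+\tau_*\right)\int\frac{f\,\d^4x}{\tau+\tau_*}
+O(\kappa).
\end{equation}
The variance in the reference vacuum is finite exactly when this
integral vanishes, and we restrict to such $f$. Then $F_+=O(\kappa)$.
Equation~(\ref{eq:D}) holds with $s\rho$ replaced by $-s\tilde\rho$, so
the two parities simply exchange roles, and the proof of
\S\ref{sec:main} applies.

The state is therefore classical in ${\cal C}_T$ for $T\ge L$ in both
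cases. For matter this means $a(T)\ge4a_R$. For vacuum energy that
follows a long matter era, $C\approx2/(5\cH_R)$, and the condition is
$a(T)\gtrsim3a_R$.

\section{Discussion}
\label{sec:disc}

The global state is pure, and every Fourier mode with $N_k>0$ is
squeezed. Nevertheless, one Hubble length of conformal time after
reheating, the state in every future light cone obeys
Eq.~(\ref{eq:mix}). At a later time $\tau$ such a cone contains a ball
of comoving radius $\tau-L$, which is nearly the whole horizon of the
radiation era. This describes the restricted state that
Ref.~\cite{Heyl} left for future study, for all momenta and all
admissible histories.

Two consequences follow from Eq.~(\ref{eq:mix}). First, any
measurement on the field in the cone has exactly the statistics that
it would have for the vacuum plus a classical random wave. No
arrangement of detectors can find squeezing or any other signature
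that requires a nonpositive Glauber--Sudarshan function. This makes
the conclusion of Ref.~\cite{Miy} exact, extends it to any number of
modes, and identifies the starting time that it requires. Unlike the
bounds of Ref.~\cite{Bao}, it holds for perfectly efficient detectors.

Second, take any two finite sets of modes in spacelike separated parts
of the cone. A displacement acts on them as a product of local
unitaries. Their state therefore comes from the vacuum by local
operations and shared randomness, so no entanglement monotone can
exceed its vacuum value. This is a post-inflationary counterpart of
the result of Ref.~\cite{RAB}, with no restriction on the size or the
number of the modes.

The result has limits. It concerns linear fields, and it does not
address Wigner negativity generated by interactions \cite{IV}. The
vacuum fluctuations in Eq.~(\ref{eq:mix}) remain quantum mechanical,
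so it does not exclude other tests of the quantization of gravity. The
last-scattering surface is not contained in any of the cones
considered here, so the microwave background needs a separate
analysis. Finally, we have taken the last era to be purely radiation,
matter or vacuum energy. For a mixture such as the one in the present
universe, one would first have to choose a reference vacuum, and we
have not proved a corresponding statement.

\end{document}
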